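\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uf}{\underline{f}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Phase transition for binary autoregressions]{Phase transition for ferromagnetic binary autoregressions with polynomially decaying memory}
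\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G10, 60K35, 37A50, 82C26}
\keywords{$g$-measures, chains with complete connections, logit model, phase transition, delayed feedback, renormalisation}

\begin{document}

\begin{abstract}
We construct a logistic autoregression on $\{-1,1\}$ which has two distinct stationary laws, although its coefficients are nonnegative and have a finite moment of some positive order. Its variations are therefore in $\ell^p$ for a finite $p$. This answers a question of Gallesco, Gallo and Takahashi. The coefficients form a hierarchy of weak delayed feedback loops. Each loop turns a bistable chain into a ring of spins, on which domain walls perform random walks. The two kinds of wall have the same mean speed at zero field, and so the ring responds to fields that are polynomially small in its length. We prove that the ring is again a bistable chain, at a polynomially larger time scale, and iterate.
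\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We use the diffusive motion of domain walls to produce a phase transition in a classical family of processes with infinite memory. These are the sequences $(X_t)_{t\in\ZZ}$ with values in $\{-1,1\}$ that satisfy
\begin{equation}\label{eq:model}
\PP\big(X_t=1\mid X_{t-1},X_{t-2},\dots\big)=\Phi\Big(\sum_{n\ge1}J_nX_{t-n}\Big),\qquad \Phi(x):=\frac1{1+e^{-2x}},
\end{equation}
where the \emph{kernel} $J=(J_n)_{n\ge1}$ is nonnegative and summable. Equation \eqref{eq:model} is known as the attractive binary autoregressive model with logit link, and as the one-sided long-range Ising model. Its stationary laws are $g$-measures in the sense of Keane \cite{Kea}. There is always at least one, and a \emph{phase transition} is said to occur when there are several.

The memory of such a process is measured by the variation $\var_k$, the largest change in the right-hand side of \eqref{eq:model} caused by modifying the past beyond its last $k$ symbols. It is comparable to $\sum_{n>k}J_n$.

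\subsection{Goals and obstacles}
For any strictly positive transition rule, square summable variations imply uniqueness \cite{JO}. For general rules the exponent $2$ is optimal \cite{BHS}, but the examples which show this are not of the form \eqref{eq:model}. Within that class, Hulse \cite{Hul} proved that a phase transition can occur. Gallesco, Gallo and Takahashi \cite[after Corollary~3]{GGT} asked whether some attractive binary autoregressive model, or some Bramson--Kalikow--Friedli model, has a phase transition with $(\var_k)\in\ell^p$ for a finite $p$. Our goal is to answer this question within the class \eqref{eq:model}. We meet three obstacles.
\begin{enumerate}\setlength\itemsep{4pt}
\item[\textbf{A)}] The remote past acts through a weighted sum, and so it only exerts a weak field. In particular, it cannot act through a majority vote over many sites.\\
$\Longrightarrow$ Make the dynamics amplify a field of size $\ep$ within a time polynomial in $1/\ep$.
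\item[\textbf{B)}] A feedback that averages over the last $n$ symbols tends to create metastable states with lifetimes exponential in a power of $n$. These are too rigid to follow a weak field in polynomial time.\\
$\Longrightarrow$ Keep every metastable lifetime polynomial, with exponents that do not deteriorate from one scale to the next.
\item[\textbf{C)}] The fields to be amplified are smaller than the fluctuations produced by the shorter scales.\\
$\Longrightarrow$ Show that the chain forgets its past exactly, apart from one sign.
\end{enumerate}

\subsection{Contributions}
Our main result answers the question in the affirmative.

\begin{theoremA}
There is $a>0$ with the following property. For every $\ep\in(0,1)$ there is a kernel $J\ge0$ with
\[
\sum_{n\ge1}n^aJ_n<\infty
\]
for which \eqref{eq:model} has two stationary laws, one with $\EE X_0\ge1-\ep$ and one with $\EE X_0\le-1+\ep$. In particular, a phase transition occurs with $\var_k=O(k^{-a})$, and hence with $(\var_k)\in\ell^p$ for all $p>1/a$.
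\end{theoremA}

The mechanism is the following. Suppose that a chain of finite range behaves like a single spin, which needs a time of order $T$ to align with an opposing field. Add a weak positive feedback with delay $LT$. The last $LT$ units of time then form a ring of $L$ spins, which is copied again and again. At each copy, a domain wall is displaced by a random waiting time of order $T$.

At zero field the two walls of a domain have the same mean displacement, by spin-flip symmetry. A small domain thus takes over the ring with probability about $1/L$. A field $\theta$ gives the length of the domain a drift of order at least $\theta T$ per copy, and this drift is decisive once $\theta L$ is large. This addresses A) and B). For C), we show that the feedback is contracting inside each phase.

We call a kernel \emph{bistable at scale $B$} if it behaves like a spin on blocks of length $B$ (Definition~\ref{def:bistable}). The definition includes a bound $\delta$ on the field which holds this spin in place. The mechanism then takes the form of a renormalisation step.

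\begin{theoremB}[See Theorem \ref{thm:step}]
There is an absolute constant $A$ with the following property. To a kernel which is bistable at a large scale $B$, with field bound $\delta$ and magnetisation close to $1$, one can add nonnegative couplings of total mass at most $\delta$ so that the result is bistable at a scale $B'\in[B^{75},B^A]$, with field bound $B^{-7/4}$. The magnetisation decreases by at most $1/B$.
\end{theoremB}

\subsection{Relevant literature}
The first positive continuous transition rule with several stationary laws is due to Bramson and Kalikow \cite{BK}. It is a mixture of majority votes over rapidly growing windows, and was studied further in \cite{Fri,GGT14}. We borrow from \cite{BK} the general plan of stabilising each scale by the next one. Hulse's example \cite{Hul} is the work closest to ours. We know of no earlier phase transition for \eqref{eq:model} with variations in any $\ell^p$, $p<\infty$.

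The examples of Berger, Hoffman and Sidoravicius \cite{BHS} have variations in $\ell^p$ for any given $p>2$. They rely on majority votes and are not attractive. Dias and Friedli \cite{DF} showed that, in a version of that model, uniqueness is restored when the majority rule is replaced by a function which is Lipschitz at the origin. For uniqueness criteria that apply to \eqref{eq:model} we refer to \cite{JO,FM,GT}. The phase transitions of the long-range Ising model on the line \cite{Dys} and on the half-line \cite{JOP} concern Gibbs measures, whose one-sided conditional probabilities are not given by \eqref{eq:model}.

The reading of a long delay as a space variable comes from physics \cite{AGLM}. So do the description of a noisy bistable system with delay as a two-state process \cite{TP} and the study of its domain walls \cite{GMZY}. The random walk picture of the walls is the classical one for the kinetic Ising chain \cite{Gla}. We also use the coupling of extremal initial conditions, familiar from perfect simulation \cite{PW,GT}.

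\subsection{Perspectives}
The exponent $a$ given by our proof is extremely small, and we have not tried to optimise it. By \cite{JO}, Theorem~A fails for $a>1/2$. We do not determine the best exponent. Our kernel is also far from monotone, and we make no claim about the pure power laws $J_n=\beta n^{-\alpha}$.

\subsection{Outline}
Section~\ref{sec:notation} introduces the coupling and the definition of bistability. In Section~\ref{sec:delay} we add a delayed feedback and study the new chain inside one phase. Section~\ref{sec:walls} treats the domain walls. Section~\ref{sec:renorm} proves the renormalisation step and Theorem~A. Two elementary lemmas are proved in Appendix~\ref{sec:appendix}.

\section{Notation, coupling and assumptions}\label{sec:notation}

We have $\Phi(x)+\Phi(-x)=1$, $\Phi'=2\Phi(1-\Phi)$ and $|\Phi''|\le4\Phi$. Let $(\xi_t)_{t\in\ZZ}$ be independent random variables with distribution function $\Phi$, and let $\Ff_t=\sigma(\xi_s:s\le t)$. Given a kernel $J$ and a field $f=(f_t)$, the \emph{$J$-chain} started at time $s$ from the past $(X_t)_{t\le s}$ is defined by
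\[
X_t=\sgn\Big(\sum_{n\ge1}J_nX_{t-n}+f_t+\xi_t\Big),\qquad t>s.
\]
All chains are driven by the same noise $\xi$. The chain is nondecreasing in the past, in the field and in the noise, and changing the signs of all three changes the sign of the chain. We refer to these facts as \emph{monotonicity} and \emph{symmetry}. We write $Z^{\pm,f}$ for the $J$-chain started at time $0$ from the constant past $\pm1$, and we identify real numbers with constant fields.

Suppose that $J$ has finite range $r$. Two $J$-chains \emph{agree at time $t$} if they coincide on $(t-r,t]$. If they have the same field, they then coincide at all later times. Let $X$ be started at time $0$ in the field $f$. Then $Z^{\pm,f}$ lies between $X$ and any chain started later from the constant past $\pm1$ in the same field. Hence
\begin{equation}\label{eq:sandwich}
\text{if $X$ agrees with such a later chain at time $t$, it agrees with $Z^{\pm,f}$ from time $t$ on.}
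\end{equation}

The next two lemmas are proved in Appendix~\ref{sec:appendix}. The first is the infinitesimal form of Bobkov's isoperimetric inequality for the logistic law \cite{Bob}.

\begin{lemma}\label{lem:odds}
Let $E\subset\RR^n$ be an increasing Borel set and $P(u)=\PP((\xi_1+u,\dots,\xi_n+u)\in E)$. Then $P'\ge2P(1-P)$.
\end{lemma}

\begin{lemma}\label{lem:walk}
Let $(\Delta_n)_{n\ge1}$ be identically distributed and adapted to a filtration $(\Hh_n)$, with $\Delta_{n+1}$ independent of $\Hh_n$. Assume that $\EE e^{|\Delta_1|/8}\le C_0$ and $\Var\Delta_1\ge1/C_0$, and put $S_n=\Delta_1+\dots+\Delta_n$. There are $c,C>0$, depending only on $C_0$, such that the following hold for $M\ge C$ and $1\le x\le\sqrt M$.
\begin{enumerate}[i)]
\item If $\EE\Delta_1\ge x/M$, then $\PP(\inf_nS_n\le-y)\le e^{-cxy/M}$ for all $y>0$.
\item Suppose that $\EE\Delta_1\ge-x/M$ and $0\le y\le M$. Let $\nu\ge1$ be a stopping time such that $\PP(\nu=n+1\mid\Hh_n)\le M^{-5}$ for all $n$, and $\Delta_n\le M$ for $n<\nu$. Then, with probability at least $e^{-Cx}/M$, the walk first leaves $[-1,y]$ upwards, at a time $n\le M^3$ with $n<\nu$.
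\end{enumerate}
\end{lemma}

For an odd integer $B$, the \emph{blocks} are the sets $I_i=((i-1)B,iB]\cap\ZZ$. The \emph{label} $\sigma_i(X)\in\{+,-\}$ is the sign of $\sum_{t\in I_i}X_t$. For $u\in\RR$ we set
\[
p(u):=\PP\big(\sigma_2(Z^{+,u})=-\big),\qquad m(u):=\frac1B\sum_{t\in I_2}\EE Z^{+,u}_t.
\]
The function $p$ is nonincreasing and $m$ is nondecreasing. The probability of a path of length $2B$ is a product of $2B$ values of $\Phi$, and $|(\log\Phi)'|\le2$. Therefore
\begin{equation}\label{eq:plip}
|\log p(u)-\log p(u')|\le4B|u-u'|.
\end{equation}

The following definition involves an absolute constant $A\ge2000$, whose value is fixed in \eqref{eq:A}. Given $\delta>0$, a deterministic field is \emph{admissible} if $|f_t|\le\delta$ and $|f_t-f_s|\le B^{-2}$ for $1\le s,t\le2B$.

\begin{definition}\label{def:bistable}
A kernel $J$ of range at most $B$ is \emph{bistable at scale $B$}, with positive parameters $(\delta,\chi,\mu,v,\kappa)$, if
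\begin{equation}\label{eq:param}
\tfrac12\le\mu\le1,\quad B^{-3/2}\le\kappa\le v,\quad \frac v\mu+\kappa\le\delta\le\log^2B,\quad\chi\le\log B,\quad\chi\delta^2\le\frac\kappa{100},
\end{equation}
and the following hold.
\begin{enumerate}
\item[(H1)] \emph{Only the label is remembered.} Let $X$ be a $J$-chain started at time $0$ from any past, in an admissible field $f$. With probability at least $1-e^{-\log^2B}$, it agrees at time $B$ with $Z^{\sigma_1(X),f}$.
\item[(H2)] \emph{Response inside a phase.} For admissible $f$ and $1\le s\le2B$,
\[
\frac{\partial}{\partial f_s}\sum_{t=1}^{2B}\EE Z_t^{+,f}\le\chi.
\]
\item[(H3)] \emph{Stability.} $\EE Z_t^{+,-\delta}\ge\mu$ for $1\le t\le2B$, and $p(-\delta)\le B^{-15}$.
\item[(H4)] \emph{Sensitivity.} We have $B^{-A}\le p(v-\kappa)\le p(-v)^{100}$, and
\[
p(u+\kappa)\ge\big(1-(\log B)^{-10}\big)\,p(u-\kappa)\qquad\text{for }u=\pm v.
\]
\end{enumerate}
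\end{definition}

The admissible fields form a convex set. Hence (H2) and monotonicity give, for admissible $f\le\tilde f$,
\begin{equation}\label{eq:lip}
\EE\sum_{t=1}^{2B}\big|Z_t^{+,\tilde f}-Z_t^{+,f}\big|\le\chi\sum_{t=1}^{2B}(\tilde f_t-f_t).
\end{equation}
In particular, $m$ is $2\chi$-Lipschitz on $[-\delta,\delta]$.

\begin{example}[Nearest-neighbour kernel]\label{ex:base}
Let $B$ be large and odd, $J_1=505\log B$, and $J_n=0$ for $n\ge2$. We check that $J$ is bistable at scale $B$ with
\[
v=495\log B,\quad\delta=v+1,\quad\kappa=B^{-3/2},\quad\chi=B^{-18},\quad\mu=1-B^{-18}.
\]
The inequalities \eqref{eq:param} are clear. A chain with this kernel agrees with $Z^{\sigma,f}$ as soon as it takes the value $\sigma$, so the event in (H1) is sure.

In a field bounded by $\delta$, each step changes the sign with conditional probability at most $8B^{-20}$. This gives (H3). The derivative in (H2) equals $\EE[(Z_s-\EE[Z_s\mid\Ff_{s-1}])\sum_tZ_t]$, where $Z=Z^{+,f}$, and so it is at most $2B\cdot32B^{-20}\le\chi$.

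Finally, let $|u|\le\delta$. A negative second label requires a change of sign, and it is guaranteed if the only change occurs in the first block. Thus
\[
\tfrac12B\,\Phi(-J_1-u)\le p(u)\le2B\,\Phi(-J_1-u).
\]
It follows that $p(-v)$ is of order $B^{-19}$ and $p(v-\kappa)$ is of order $B^{-1999}$. Together with \eqref{eq:plip}, this proves (H4).
\end{example}

\section{Construction and properties of the delayed chain}\label{sec:delay}

From now on $J$ is bistable at scale $B$, with $\mu\ge0.999$. The letters $c,C$ denote positive absolute constants, \emph{which do not depend on $A$}. We assume that $B\ge B_*$, where $B_*$ is large and depends only on $A$. A quantity is \emph{negligible} if it is at most $e^{-c\log^2B}$. Multiplying a negligible quantity by $B^{2A}$ leaves it negligible.

\subsection{The feedback loop}
Set
\[
T:=\frac1{p(-v)},\quad q:=p(v-\kappa),\quad L:=B^2,\quad W:=B^{10},\quad N:=\lceil LT\rceil,\quad w:=\frac v{m(v)}.
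\]
The new kernel adds a total weight $w$, spread over $W$ blocks, at a delay of $N$ blocks:
\begin{equation}\label{eq:Jprime}
J'_n:=J_n+\frac w{WB}\,\one\{NB<n\le(N+W)B\}.
\end{equation}
Let $B'$ be the smallest odd multiple of $B$ with $B'\ge q^{-1/20}$. We also put
\[
\delta':=B^{-7/4},\quad\zeta:=B^{-4},\quad k_0:=\lceil\log^2B\rceil,\quad i_0:=2k_0N,\quad n_*:=3B'/B.
\]
By Definition~\ref{def:bistable},
\begin{equation}\label{eq:scales}
\begin{gathered}
T\ge B^{15},\qquad T^5\le q^{-1/20}\le B'\le2q^{-1/20}\le B^A,\qquad n_*q\le(B')^{-19},\\
v\le w\le\delta-\kappa,\qquad\chi w\le1/100.
\end{gathered}
\end{equation}
Blocks and labels always refer to the scale $B$, and $[b,a]$ denotes an interval of block indices, of \emph{length} $a-b$. We only follow the chain up to block $n_*$.

Unless stated otherwise, $X$ is a $J'$-chain started at time $0$ from an arbitrary past, in a deterministic field $g$ such that
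\begin{equation}\label{eq:g}
\sup_t|g_t-\theta|\le B^{-5}\qquad\text{for some }\theta\in[-\delta',\delta'].
\end{equation}
We write $\sigma_i=\sigma_i(X)$, and $Y^{\pm,g}$ for the $J'$-chains started at time $0$ from the constant pasts.

The chain $X$ is also a $J$-chain in the random field
\[
f_t=g_t+\frac w{WB}\sum_{NB<n\le(N+W)B}X_{t-n}.
\]
Let $i\ge2$. On $I_{i-1}\cup I_i$, this field depends only on the blocks with indices in
\[
P_i:=[i-N-W-1,\ i-N],
\]
so it is already known at time $(i-2)B$. If $\bar X(P_i)$ is the average of $X$ over these $W+2$ blocks, then
\begin{equation}\label{eq:favg}
\big|f_t-\theta-w\bar X(P_i)\big|\le B^{-5}+4w/W,\qquad t\in I_{i-1}\cup I_i.
\end{equation}
Moreover $|f_t|\le w+2\delta'\le\delta$. Hence, conditionally on $\Ff_{(i-2)B}$ and after a shift of time, $f$ is an admissible deterministic field on these two blocks. We denote its minimum over them by $\uf_i$.

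\subsection{Labels and the feedback field}
Let $Z^\pm_{[i]}$ be the $J$-chain started at time $(i-2)B$ from the constant past $\pm1$, in the field $f$ generated by $X$. Then $Z^-_{[i]}\le X\le Z^+_{[i]}$ on $I_i$. Write $z_i^\pm$ for the average of $Z^\pm_{[i]}$ over $I_i$. By monotonicity and symmetry,
\begin{equation}\label{eq:means}
\EE[z_i^+\mid\Ff_{(i-2)B}]\ge m(\uf_i),\qquad\EE[z_i^-\mid\Ff_{(i-2)B}]\ge-m(-\uf_i).
\end{equation}
Let $\Gg$ be the event on which the following two properties hold.
\begin{enumerate}[(a)]
\item For $2\le i\le n_*$, we have $X=Z_{[i]}^{\sigma_{i-1}}$ on $I_i$.
\item For both signs, every sum of $z_i^\pm-\EE[z_i^\pm\mid\Ff_{(i-2)B}]$ over at most $W+2$ consecutive indices in $[2,n_*]$ has modulus at most $WB^{-9/2}$.
\end{enumerate}
Then $\PP(\Gg^c)$ is negligible. For (a) this follows from (H1). For (b) it follows from the Azuma--Hoeffding inequality, applied separately to even and odd indices.

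We compare the labels with events that depend only on the noise. Let $F_i^\mp(u)$ be the event that the $J$-chain started at time $(i-2)B$ from the constant past $\pm1$, in the constant field $u$, has label $\mp$ on $I_i$. These events depend only on the noise in $I_{i-1}\cup I_i$, and $\PP(F_i^\mp(u))=p(\pm u)$. On $\Gg$, if $2\le i\le n_*$ and $\uf_i\ge u$, monotonicity gives
\begin{align}
F_i^+(u)\text{ occurs}\quad&\Longrightarrow\quad\sigma_i=+,\label{eq:up}\\
\sigma_{i-1}=+\text{ and }F_i^-(u)\text{ does not occur}\quad&\Longrightarrow\quad\sigma_i=+.\label{eq:stay}
\end{align}
We say that there is a \emph{nucleation at $i$} if $F_i^-(v-\kappa)$ occurs. This has probability $q$.

The map $u\mapsto\theta+wm(u)$ is nondecreasing, sends $[-\delta,\delta]$ to itself, and has Lipschitz constant at most $1/2$. Its fixed point $\varphi(\theta)$ is the self-consistent field of the plus phase. It satisfies
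\begin{equation}\label{eq:phi}
\varphi(0)=v,\qquad\theta_2-\theta_1\le\varphi(\theta_2)-\varphi(\theta_1)\le2(\theta_2-\theta_1)\quad\text{for }\theta_1\le\theta_2.
\end{equation}
We set
\[
u_+:=\varphi(\theta)-\zeta,\qquad u_-:=-\varphi(-\theta)-\zeta,
\]
so that $|u_\pm\mp v|\le2\delta'+\zeta\le\kappa$. An interval $[b,a]$ is \emph{plus} if all its labels are $+$. It is \emph{deep} if $[b-k(N+W+2),\,a-kN]$ is plus for all $0\le k<k_0$. Subintervals of deep intervals are deep.

\begin{lemma}[Feedback field]\label{lem:field}
On $\Gg$, the following hold for $i_0\le i\le n_*$.
\begin{enumerate}[i)]
\item $\uf_i\ge u_-$.
\item If $[b,a]$ is plus and $b+N+W+2\le i\le a+N$, then $\uf_i\ge v-\kappa$.
\item If, in addition, $[b,a]$ is deep, then $\uf_i\ge u_+$.
\end{enumerate}
If $X=Y^{+,g}$, the same statements hold for $2\le i\le n_*$.
\end{lemma}

\begin{proof}
Suppose that $\min P_i\ge2$. From \eqref{eq:favg}, \eqref{eq:means} and (b) we obtain
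\begin{equation}\label{eq:recminus}
\uf_i\ge\theta-w\max_{j\in P_i}m(-\uf_j)-\zeta/4.
\end{equation}
If $\sigma_{j-1}=+$ for all $j\in P_i$, then (a) also gives
\begin{equation}\label{eq:recplus}
\uf_i\ge\theta+w\min_{j\in P_i}m(\uf_j)-\zeta/4.
\end{equation}
By \eqref{eq:recminus}, the deficits $e_i=(-\varphi(-\theta)-\uf_i)^+$ satisfy $e_i\le\frac12\max_{j\in P_i}e_j+\zeta/4$. For $i\ge i_0$ this inequality can be iterated $k_0$ times. Since every deficit is at most $2\delta$, we get $e_i\le2^{1-k_0}\delta+\zeta/2\le\zeta$. This is i).

In case ii), \eqref{eq:recplus} gives
\[
\uf_i\ge-\delta'+wm(-\delta)-\zeta\ge v-4\chi\delta^2-\delta'-\zeta\ge v-\kappa.
\]
In case iii), we iterate \eqref{eq:recplus} for the deficits $(\varphi(\theta)-\uf_i)^+$. The $k$th iteration involves indices $j\in[i-k(N+W+1),\,i-kN]$. For $1\le k\le k_0$, deepness ensures that $\sigma_{j-1}=+$ for all of them. We conclude as in i).

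Finally, let $X=Y^{+,g}$. Blocks with index $j\le0$ have average $1$, and can be assigned zero deficit. The block $j=1$ changes the estimate of the field by at most $2w/W$, which is absorbed in $\zeta/4$. The same arguments therefore apply to every $i\ge2$.
\end{proof}

\subsection{Stability and loss of memory inside a phase}

\begin{lemma}[Stability]\label{lem:stable}
With probability at least $1-2(B')^{-19}$, the event $\Gg$ holds for $Y^{+,g}$ and all its labels up to $n_*$ are $+$. Moreover, $\EE Y_t^{+,g}\ge\mu-1/B$ for $1\le t\le3B'$.
\end{lemma}

\begin{proof}
Assume that $\Gg$ holds and that there is no nucleation in $[1,n_*]$. By \eqref{eq:scales}, this has the stated probability. On $I_1$ the field is $g+w\ge v-\kappa$, so $\sigma_1=+$ by monotonicity. The other labels are $+$ by induction, using Lemma~\ref{lem:field} ii) and \eqref{eq:stay}.

On this event $Y^{+,g}=Z^+_{[i]}$ on $I_i$ for $2\le i\le n_*$, and the latter chain has mean at least $\mu$ by (H3). On $I_1$, (H3) applies directly.
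\end{proof}

\begin{lemma}[Contraction]\label{lem:contract}\
\begin{enumerate}[i)]
\item Let $1\le k\le n_*-i_0$ and $\sigma\in\{+,-\}$. The probability that all labels of $X$ in $[k,k+i_0]$ equal $\sigma$, while $X$ does not agree with $Y^{\sigma,g}$ at time $(k+i_0)B$, is negligible.
\item Let $\Psi(g)=\sum_{t=1}^{2B'}\EE Y_t^{+,g}$. If $\sup_t|g_t-\theta|\le\frac12B^{-5}$, then $\partial\Psi/\partial g_s\le4\chi+1$ for $1\le s\le2B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider two $J'$-chains $X\le\tilde X$ with ordered pasts, in fields $g\le\tilde g$ that satisfy \eqref{eq:g}. Fix $k\ge1$. For $i>k$, let $E_i$ be the event that $[k,i-1]$ is plus for $X$, and that the identity in (a) holds for both chains on the blocks $k+1,\dots,i$. For $i\le k$, let $E_i$ be the sure event. These events decrease, and $E_i\in\Ff_{iB}$. Put
\[
d_i=\EE\Big[\one_{E_i}\sum_{t\in I_i}|\tilde X_t-X_t|\Big],\qquad\gamma_i=\sum_{t\in I_{i-1}\cup I_i,\ t\ge1}(\tilde g_t-g_t).
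\]
Let $i>k$. On $E_i$, both chains have label $+$ on $I_{i-1}$, so each of them equals its own $Z^+_{[i]}$ on $I_i$. We bound $\one_{E_i}$ by $\one_{E_{i-2}}$ and apply \eqref{eq:lip} conditionally on $\Ff_{(i-2)B}$. Since $E_{i-2}\subset E_j$ for $j\in P_i$, this yields
\begin{equation}\label{eq:drec}
d_i\le\chi\gamma_i+\frac{2\chi w}W\sum_{j\in P_i}d_j\le\chi\gamma_i+\frac1{2(W+2)}\sum_{j\in P_i}d_j.
\end{equation}

i) By symmetry we may take $\sigma=+$. Let $\tilde X=Y^{+,g}$, so that $\gamma_i=0$. Since $d_j\le2B$, iterating \eqref{eq:drec} gives $d_i\le2^{1-k_0}B$ for $i>k+(k_0-1)(N+W+1)$. Summing over the last $N+W$ blocks of $[k,k+i_0]$ proves the claim, because (a) fails with negligible probability.

ii) Obtain $\tilde g$ from $g$ by adding $\ep=(B')^{-10}$ at time $s$. Take $X=Y^{+,g}$, $\tilde X=Y^{+,\tilde g}$ and $k=1$. Then $d_j=0$ for $j\le0$, and $d_1\le\chi\gamma_1$ by \eqref{eq:lip}. As $\sum_i\gamma_i\le2\ep$, summing \eqref{eq:drec} gives $\sum_{i\le n_*}d_i\le4\chi\ep$. By Lemma~\ref{lem:stable}, $\PP(E_{n_*}^c)\le4(B')^{-19}$. Hence
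\[
\Psi(\tilde g)-\Psi(g)\le4\chi\ep+16(B')^{-18}.
\]
The variable $g_s$ enters only one factor of the probability of a path, so $|\partial^2\Psi/\partial g_s^2|\le8B'$. Taylor's formula completes the proof.
\end{proof}

\section{Domain walls and random walks}\label{sec:walls}

In this section we follow a plus interval through successive passages around the loop. Its length is bounded below by a random walk, whose drift is an odd function of $\theta$ up to a small error.

\subsection{Waiting times}
For $u\in U:=[-v-\kappa,-v+\kappa]$, let
\[
\tau(u):=\min\{n\ge1:F^-_{n+1}(u)\text{ occurs}\}.
\]

\begin{lemma}\label{lem:clock}
For $u\le u'$ in $U$ and integers $n\ge1$, we have $\PP(\tau(u)=n)\le2/T$, $\PP(\tau(u)>n)\le e^{-n/(4T)}$, and
\[
c(u'-u)\le\frac{\EE\tau(u')-\EE\tau(u)}T\le C\min\big\{(\log B)^{-10},\,B(u'-u)\big\}.
\]
\end{lemma}

\begin{proof}
By (H4), $1/(2T)\le p(u)\le2/T$ on $U$. The first two bounds follow, because the events $F_i^-(u)$ with even $i$ are independent.

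The event $\{\tau(u)>n\}$ is an increasing event in the variables $\xi_t+u$. For $T/8\le n\le T/4$ its probability lies in $[1/2,e^{-1/32}]$, so by Lemma~\ref{lem:odds} it has derivative at least $c$ in $u$. For other $n$ the derivative is nonnegative. Summing over $n$ gives the lower bound.

For the upper bound, suppose that $\tau(u)=n<\tau(u')$. Then $\tau(u)>n-2$, and $F^-_{n+1}(u)\setminus F^-_{n+1}(u')$ occurs. Moreover $\tau(u')-n\le1+\min\{j\ge1:F^-_{n+j+2}(u')\text{ occurs}\}$. These two events and this last minimum depend on disjoint sets of blocks. Hence
\[
\EE\tau(u')-\EE\tau(u)\le\sum_{n\ge1}\PP(\tau(u)>n-2)\,\big(p(u)-p(u')\big)\big(1+\EE\tau(u')\big)\le CT\Big(1-\frac{p(u')}{p(u)}\Big).
\]
We conclude with (H4) and \eqref{eq:plip}.
\end{proof}

The drift of a plus interval is measured by the odd function
\[
s(\theta):=\frac{\EE\tau(-\varphi(-\theta))-\EE\tau(-\varphi(\theta))}T,\qquad|\theta|\le\delta'.
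\]
By \eqref{eq:phi} and Lemma~\ref{lem:clock},
\begin{equation}\label{eq:s}
c(\theta_2-\theta_1)\le s(\theta_2)-s(\theta_1)\le CB(\theta_2-\theta_1)\qquad\text{for }\theta_1\le\theta_2.
\end{equation}

\subsection{Motion of an interval}
Put $h_1=\lceil T\sqrt{\log B}\rceil$ and $h_2=\lceil T\log^2B\rceil$. An interval is \emph{full} if its length exceeds $N+W$. We define two types of \emph{lap}, with parameters
\[
(u,h)=(v-\kappa,h_1)\quad\text{for type 1},\qquad(u,h)=(u_+,h_2)\quad\text{for type 2}.
\]
A lap starts from an interval $[b_n,a_n]$ with $2h\le a_n-b_n\le N+W$, and produces $[b_{n+1},a_{n+1}]$, where
\begin{align*}
b_{n+1}&:=\min\{i>b_n+N+W+2:F_i^+(u)\text{ occurs}\}=:b_n+N+W+2+\tau^+,\\
a_{n+1}+1&:=\min\{i>a_n+N:F_i^-(u_-)\text{ occurs}\}=:a_n+N+\tau^-.
\end{align*}
If one of these searches is unsuccessful after $h$ steps, we finish it with an independent copy of the unread noise, and call the lap \emph{late}. No lap is performed after a late one. A lap is \emph{clean} if it is not late and there is no nucleation in $(b_n+N+W+3,\,a_n+N]$. Laps are defined from the noise alone.

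The first search reads only blocks in $[b_n+N+W+2,\,b_n+N+W+2+h]\subset[a_n+2,\,a_n+N-1]$. The second reads only blocks from $a_n+N$ on. Let $\Hh_n$ record the noise up to block $a_n+1$, together with any auxiliary noise used so far. Given $\Hh_n$, the variables $\tau^+$ and $\tau^-$ are therefore independent, with the laws of $\tau(-u)$ and $\tau(u_-)$. Nucleations after block $b_n+N+W+3$ are also independent of $\Hh_n$.

The length changes by $T\Delta_{n+1}$, where $\Delta_{n+1}=(\tau^--\tau^+-W-3)/T$. By Lemma~\ref{lem:clock}, this variable satisfies the moment assumptions of Lemma~\ref{lem:walk} with an absolute constant $C_0$. Since $B\zeta=B^{-3}$ and $W/T\le B^{-5}$, the same lemma gives
\begin{equation}\label{eq:drift}
\EE\Delta_{n+1}\ge-(\log B)^{-6}\quad\text{for type 1},\qquad\EE\Delta_{n+1}\ge s(\theta)-\frac1L\quad\text{for type 2}.
\end{equation}
When we stop performing laps, we extend $(\Delta_n)$ by independent copies.

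\begin{lemma}\label{lem:lap}
Work on $\Gg$. Let $[b_0,a_0]$ be plus, with $b_0\ge i_0$, or with $X=Y^{+,g}$ and $b_0\ge-N$. Suppose that the first $n$ laps are clean and $a_n\le n_*$. Suppose also that each lap of type 2 starts from a length at least $(k_0+2)h_2$, and that it is preceded by at least $k_0$ laps unless $[b_0,a_0]$ is deep.

Then $[b_n,a_n]$ is plus. If $n\ge k_0$ or $[b_0,a_0]$ is deep, then $[b_n,a_n-k_0h_2]$ is deep whenever it is nonempty.
\end{lemma}

\begin{proof}
We have $b_{j+1}\ge b_j+N+W+2$ and $a_{j+1}\le a_j+N+h_2$. Hence, for $k<k_0$, the interval
\[
[b_n-k(N+W+2),\ a_n-k_0h_2-kN]
\]
is contained in $[b_{n-k},a_{n-k}]$ if $k\le n$. If $k>n$, it is contained in $[b_0-(k-n)(N+W+2),\,a_0-(k-n)N]$. The second claim thus follows once the intervals up to the $n$th are known to be plus.

We prove the first claim by induction. Suppose that it holds up to $j$, and let $u$ be the parameter of the next lap. We have $\uf_{b_{j+1}}\ge u$. For type 1 this is Lemma~\ref{lem:field} ii). For type 2 it is Lemma~\ref{lem:field} iii), because $[b_j,b_j+2h_2]$ is deep and $b_{j+1}\le b_j+N+2h_2$. By \eqref{eq:up}, the label of $b_{j+1}$ is $+$.

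The labels remain $+$ up to $a_j+N$, by Lemma~\ref{lem:field} ii), \eqref{eq:stay} and the absence of nucleations. They remain $+$ up to $a_{j+1}$, by Lemma~\ref{lem:field} i), \eqref{eq:stay} and the definition of $a_{j+1}$.
\end{proof}

\subsection{Invasion and survival}

\begin{proposition}[Invasion]\label{prop:invade}
There is an absolute constant $C_1$ with the following property. If $i_0\le i\le2i_0$, $1\le x\le(\log B)^{5/4}$ and $s(\theta)\ge-x/L$, then
\[
\PP\big(\sigma_j=+\text{ for all }T^2/2\le j\le n_*\big)\ge B^{-3}e^{-C_1x}\,\PP(\sigma_i=+)-\PP(\Gg^c).
\]
\end{proposition}

\begin{proof}
\textit{Step 1: the seed.} Let $[b_0,a_0]=[i,i+3h_1]$. We require that $\sigma_i=+$ and that no $F_j^-(u_-)$ with $i<j\le a_0$ occurs. These are increasing events in the noise up to block $a_0$. By the Harris inequality \cite{Har}, their intersection has probability at least
\[
\PP(\sigma_i=+)(1-2/T)^{3h_1}\ge\PP(\sigma_i=+)\,e^{-7\sqrt{\log B}}.
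\]
On this intersection and on $\Gg$, the interval $[b_0,a_0]$ is plus, by Lemma~\ref{lem:field} i) and \eqref{eq:stay}.

\textit{Step 2: laps of type 1.} We apply Lemma~\ref{lem:walk} ii) with $M=y=\log^6B$, with $1$ in place of $x$, and with $\nu$ the first lap that is not clean. The conditional probability of such a lap is at most $2e^{-\sqrt{\log B}/4}+n_*q\le M^{-5}$. Thus, with conditional probability at least $c(\log B)^{-6}$, clean laps bring the length above $T\log^6B$ in at most $\log^{18}B$ steps. During these laps the length stays above $3h_1-T\ge2h_1$. Each lap adds at most $h_1$, so at least $k_0$ laps are needed, and the final interval is not full.

\textit{Step 3: laps of type 2.} We apply the same lemma with $M=2L$, with $4x$ in place of $x$, and with $y$ the level above which the interval is full. Now $\nu$ is the first lap that either is not clean, or produces a full interval while some nucleation occurs in $(b_n+N+W+3,\,n_*]$, where $[b_n,a_n]$ is the interval from which it starts. To make $\nu$ a stopping time, we reveal all the noise once the interval is full. The conditional probability that $\nu$ occurs at a given lap is at most $2e^{-(\log^2B)/4}+n_*q\le M^{-5}$.

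With conditional probability at least $e^{-Cx}/(2L)$, we therefore obtain a full interval $[b,a]$ after at most $8L^3$ clean laps, with no nucleation in $(a,n_*]$. During these laps the length stays above $T\log^6B-T\ge(k_0+2)h_2$.

\textit{Conclusion.} If the three steps succeed, then $a\le20L^3N<T^2/2$. On $\Gg$, Lemma~\ref{lem:lap} shows that $[b,a]$ is plus. Since it is full, Lemma~\ref{lem:field} ii) and \eqref{eq:stay} show by induction that $[b,n_*]$ is plus. Multiplying the three probabilities proves the claim.
\end{proof}

\begin{proposition}[Survival]\label{prop:survive}
There is an absolute constant $c_1\in(0,1]$ with the following property. Let $X=Y^{+,\theta}$, $2\le x\le(\log B)^{5/4}$ and $s(\theta)\ge x/L$. The probability that $3N$ consecutive blocks in $[1,2B'/B]$ have label $-$ is at most $q^{300}+q^{-1}e^{-c_1x}$.
\end{proposition}

\begin{proof}
Let $\gamma=4000^{-1000}$. A \emph{run} is a sequence of laps of type 2, started from an interval with $-N\le b_0\le2B'/B$ and $\gamma N\le a_0-b_0\le N+W$. It is continued until the interval is full or $b_n>2B'/B$. There are at most $(B')^2\le1/q$ starting intervals. We discard the following three events.
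\begin{itemize}
\item $\Gg$ fails, or some run contains a late lap before its length is halved. This has negligible probability.
\item The length is halved in some run. By \eqref{eq:drift}, Lemma~\ref{lem:walk} i) with $M=L$, and a union bound, this has probability at most $q^{-1}e^{-c\gamma x}$.
\item There are at least $1000$ nucleations in $[1,n_*]$. Then $500$ of them have indices of the same parity, and such events are independent. By \eqref{eq:scales}, the probability is at most $2(n_*q)^{500}\le q^{400}$.
\end{itemize}
The rest of the argument is deterministic. We start a run from the deep interval $[-\lfloor N/2\rfloor,0]$. As long as the laps are clean, Lemma~\ref{lem:lap} shows that $[b_n,a_n]$ is plus and $[b_n,a_n-k_0h_2]$ is deep. We stop as soon as a left endpoint exceeds $2B'/B$. Before that, we restart in two situations.

If $[b_n,a_n]$ is full, we start a new run from a deep subinterval of length $\lfloor N/2\rfloor$.

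If it is not full and the next lap is not clean, then that lap meets a nucleation at some index $j\le a_n+N\le b_n+2N+W$. Let $\ell$ be the initial length of the current run. The deep interval $[b_n,a_n-k_0h_2]$ has length at least $\ell/3$. It contains a subinterval of length at least $\ell/4000$ whose translate by $N$ contains no nucleation. We start a new run from this subinterval. Its first lap is clean, so any nucleation that causes a later restart has index larger than $b_n+2(N+W+3)>j$.

There are thus fewer than $1000$ restarts of the second kind, and every run starts from a length at least $\gamma N$. The procedure therefore continues beyond block $2B'/B$. Each clean lap advances the left endpoint by at most $2N$, so any $3N$ consecutive blocks in $[1,2B'/B]$ contain a label $+$.
\end{proof}

\section{Renormalisation and phase transition}\label{sec:renorm}

We now fix the constant of Definition~\ref{def:bistable}. With $C_1$ and $c_1$ from Propositions~\ref{prop:invade} and~\ref{prop:survive}, set
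\begin{equation}\label{eq:A}
K:=2+602\,C_1/c_1,\qquad A:=\max\{20K,2000\}.
\end{equation}
This is not circular, because only the threshold $B_*$ depends on $A$. The proof of the next theorem is given in Section~\ref{sec:proofstep}.

\begin{theorem}[Renormalisation step]\label{thm:step}
Let $J$ be bistable at a scale $B\ge B_*$, with parameters $(\delta,\chi,\mu,v,\kappa)$ and $\mu\ge0.999$. Then the kernel $J'$ of \eqref{eq:Jprime} is bistable at the scale $B'\in[B^{75},B^A]$, with
\[
\delta'=B^{-7/4},\qquad\chi'=4\chi+1,\qquad\mu'=\mu-1/B,\qquad\kappa'=B^{-13/4}
\]
and a suitable $v'$. The difference $J'-J$ is nonnegative, is supported in $(2B,B']$, and has total mass at most $\delta$.
\end{theorem}

The main result follows by iteration.

\begin{proof}[Proof of Theorem A]
Take an odd $B_0\ge B_*$ large enough for Example~\ref{ex:base}, and such that $3/B_0\le\min\{\ep,10^{-3}\}$. Starting from that example, Theorem~\ref{thm:step} produces kernels $J^{(k)}$ that are bistable at scales $B_k$, with
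\[
B_k^{75}\le B_{k+1}\le B_k^A,\qquad\delta_{k+1}=B_k^{-7/4},\qquad\mu_k\ge1-3/B_0.
\]
Let $J$ be their increasing limit. For $k\ge1$, the difference $J^{(k+1)}-J^{(k)}$ is supported in $(2B_k,B_{k+1}]$ and has mass at most $\delta_k\le B_{k+1}^{-1/A^2}$. Hence $\sum_nn^aJ_n<\infty$ for $a=1/(2A^2)$. Since $\Phi'\le1/2$, we also have $\var_k\le\sum_{n>k}J_n=O(k^{-a})$.

Let $X$ be the $J$-chain started at time $0$ from the constant past $+1$, in zero field. For $t\le2B_k$, the couplings $J-J^{(k)}$ see only the initial past, and so they contribute a nonnegative field. Monotonicity and (H3) for $J^{(k)}$ give $\EE X_t\ge\mu_k$. As $k$ is arbitrary, $\EE X_t\ge1-\ep$ for all $t\ge1$.

Take a weak limit point of the Ces\`aro averages of the laws of $(X_{t+n})_{t\in\ZZ}$, $n\ge1$. It is stationary and has mean at least $1-\ep$. It satisfies \eqref{eq:model}, because the right-hand side of \eqref{eq:model} is a continuous function of the past. Its image under $X\mapsto-X$ is a second stationary law, with mean at most $-1+\ep$.
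\end{proof}

\subsection{Loss of memory at the new scale}

\begin{lemma}\label{lem:decide}
Let $\sigma$ be the sign of $\sum_{t=1}^{B'}X_t$. With probability at least $1-e^{-\log^2B'}$, the chain $X$ agrees with $Y^{\sigma,g}$ at time $B'$, and some $3N$ consecutive blocks in $[1,B'/B]$ have label $\sigma$.
\end{lemma}

\begin{proof}
\textit{Step 1: one attempt.} Let $D_0=\lceil T^2\rceil$. We claim that, for every past, $X$ agrees at time $D_0B$ with $Y^{+,g}$ or with $Y^{-,g}$ with probability at least $T^{-3/2}$. By symmetry we may assume that $\theta\ge0$, so that $s(\theta)\ge0$.

If all labels in $[i_0,2i_0]$ are $-$ with probability at least $1/2$, the claim follows from Lemma~\ref{lem:contract} i). Otherwise $\PP(\sigma_i=+)\ge1/(2i_0+2)$ for some $i\in[i_0,2i_0]$. By Proposition~\ref{prop:invade} with $x=1$, all labels between $T^2/2$ and $D_0$ are then $+$ with probability at least $B^{-6}/T\ge2T^{-3/2}$. The claim again follows from Lemma~\ref{lem:contract} i).

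\textit{Step 2: epochs.} Divide time into \emph{epochs} of $D=D_0^2$ blocks. For an epoch $e$, let $Y_e^\pm$ be the $J'$-chains started at its beginning from the constant pasts, in the field $g$. We say that $e$ is \emph{regular with sign $\pm$} if the following hold:
\begin{itemize}
\item $X$ agrees with $Y_e^\pm$ at the end of $e$;
\item in epoch $e+1$, all labels of $X$ are $\pm$ and the average of $\pm X$ is at least $3/4$.
\end{itemize}
Condition on the noise before $e$. The epoch contains $D_0$ attempts as in Step~1. By \eqref{eq:sandwich}, the first property holds for some sign, except with probability at most $e^{-\sqrt T}$.

By Lemma~\ref{lem:stable}, all labels of $Y_e^\pm$ in epoch $e+1$ are $\pm$, except with probability at most $2(B')^{-19}$. The same lemma shows that $\pm Y_e^\pm$ has mean at least $0.998$ there. By Markov's inequality, its average is below $3/4$ with probability at most $0.008$. Altogether, $e$ is regular with conditional probability at least $0.97$.

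\textit{Step 3: many epochs.} Let $n=\lfloor B'/(DB)\rfloor-1$, so that $n\ge\sqrt T$. We apply the Azuma--Hoeffding inequality separately to even and odd epochs. At least $0.9n$ of the first $n$ epochs are regular, except with probability at most $2e^{-c\sqrt T}\le e^{-\log^2B'}$.

On this event, one of these epochs is regular with sign $\sigma$. Indeed, otherwise
\[
\sigma\sum_{t=1}^{B'}X_t\le DB\,\big(-\tfrac34\cdot0.9\,n+0.1\,n+2\big)<0.
\]
Both assertions follow, by \eqref{eq:sandwich} and because $D\ge3N$.
\end{proof}

\subsection{Flip probabilities at the new scale}
Let $p'(\theta)$ be the probability that $\sum_{B'<t\le2B'}Y_t^{+,\theta}<0$. This is the function $p$ associated with $J'$ and $B'$.

\begin{lemma}\label{lem:window}
We have $p'(0)\ge q^2$. There is an interval $\Theta\subset[0,\delta'/4]$, of length at least $B^{-3}$, such that
\[
q^K\le p'(\theta)\le2q^{300}\qquad\text{for }\theta\in\Theta.
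\]
\end{lemma}

\begin{proof}
Let $\theta\ge0$, $1\le x\le(\log B)^{5/4}$ and $s(\theta)\le x/L$. By symmetry, $p'(\theta)$ is the probability that $X=Y^{-,-\theta}$ has a positive sum over $(B',2B']$. For this chain, Lemma~\ref{lem:field} i), \eqref{eq:up} and (H4) give
\[
\PP(\sigma_{i_0}=+)\ge p(v+\kappa)-\PP(\Gg^c)\ge q/3.
\]
Since $s(-\theta)\ge-x/L$, Proposition~\ref{prop:invade} yields
\begin{equation}\label{eq:lower}
p'(\theta)\ge qB^{-4}e^{-C_1x}.
\end{equation}
In particular, $p'(0)\ge q^2$.

Now let $2\le x\le(\log B)^{5/4}$ and $s(\theta)\ge x/L$. We apply Lemma~\ref{lem:decide} to $Y^{+,\theta}$ from time $B'$ on. Up to a negligible event, a negative sum over $(B',2B']$ forces $3N$ consecutive labels $-$. Hence Proposition~\ref{prop:survive} gives
\begin{equation}\label{eq:upper}
p'(\theta)\le q^{300}+q^{-1}e^{-c_1x}+e^{-\log^2B'}.
\end{equation}

Put $x_1=(301/c_1)\log(1/q)$. Since $q\ge B^{-A}$, we have $2x_1\le(\log B)^{5/4}$. Define
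\[
\Theta:=\{\theta\in[0,\delta']:\tfrac32x_1\le Ls(\theta)\le2x_1\}.
\]
By \eqref{eq:s}, $Ls(\delta'/4)\ge cB^{1/4}>2x_1$. Therefore $\Theta$ is an interval contained in $[0,\delta'/4]$, and its length is at least $x_1/(2CBL)\ge B^{-3}$. On $\Theta$, the lower bound follows from \eqref{eq:lower} with $x=2x_1$, and the upper bound from \eqref{eq:upper} with $x=\frac32x_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}\label{sec:proofstep}
The assertions about $B'$ and $J'-J$ follow from \eqref{eq:Jprime} and \eqref{eq:scales}. In particular, $J'$ has range at most $B'$.

Let $g$ be admissible for $(B',\delta')$, and extend it by the constant $\theta=g_1$ outside $[1,2B']$. Then $\sup_t|g_t-\theta|\le(B')^{-2}\le\frac12B^{-5}$. Thus (H1) for $J'$ follows from Lemma~\ref{lem:decide}, (H2) from Lemma~\ref{lem:contract} ii), and (H3) from Lemma~\ref{lem:stable}.

It remains to choose $v'$. The interval $\Theta$ of Lemma~\ref{lem:window} contains at least $B^{1/4}/3$ disjoint closed intervals of length $2\kappa'$. On $\Theta$ we have $p'(\theta)\ge q^K$ and $p'(-\theta)\ge p'(0)\ge q^2$. Hence each of the monotone functions $\log p'(\theta)$ and $\log p'(-\theta)$ varies by at most $KA\log B$ over $\Theta$. On one of the small intervals, both vary by at most
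\[
6KAB^{-1/4}\log B\le(\log B')^{-10}.
\]
Let $v'$ be the midpoint of this interval. Then the second part of (H4) holds. The first part holds because
\[
(B')^{-A}\le q^K\le p'(v'-\kappa')\le2q^{300}\le q^{200}\le p'(-v')^{100}.
\]

Finally, we have $(B')^{-3/2}\le\kappa'\le v'\le\delta'/4$ and $\chi'\le5\log B\le\log B'$. Moreover $\chi'(\delta')^2\le5B^{-7/2}\log B\le\kappa'/100$. These inequalities give \eqref{eq:param} at the new scale, and the proof is complete.\qed

\appendix
\section{Auxiliary proofs}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:odds}}
Let $\eta_t=\xi_t+u$, and let $M_t(y)$ be the probability of $E$ given $\eta_1,\dots,\eta_{t-1}$ and $\eta_t=y$. This is a nondecreasing function of $y$ with values in $[0,1]$. Differentiating the product density and integrating by parts, we find
\[
P'(u)=\sum_{t=1}^n\EE\int\Phi'(y-u)\,dM_t(y).
\]
Almost surely, $M_t(\eta_t)=M_t(-\infty)+\int\one\{\eta_t>y\}\,dM_t(y)$, and the measure $dM_t$ has mass at most $1$. By the Cauchy--Schwarz inequality,
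\[
\Var\big(M_t(\eta_t)\mid\eta_1,\dots,\eta_{t-1}\big)\le\int\big(\Phi(1-\Phi)\big)(y-u)\,dM_t(y)=\frac12\int\Phi'(y-u)\,dM_t(y).
\]
The sequence $M_t(\eta_t)$ is the Doob martingale of $\one_E$. The expectations of the left-hand sides therefore add up to $P(1-P)$.\qed

\subsection{Proof of Lemma \ref{lem:walk}}
For $|\lambda|\le1/32$ we have $\EE e^{\lambda\Delta_1}=1+\lambda\EE\Delta_1+\frac12\lambda^2\EE\Delta_1^2+O(|\lambda|^3)$, with a constant that depends only on $C_0$.

i) For $\lambda=cx/M$ with $c$ small, $e^{-\lambda S_n}$ is a supermartingale. The claim follows from the maximal inequality.

ii) Take $\lambda=C'x/M$, with $C'\ge4$ large in terms of $C_0$. For large $M$ we have $\EE e^{\lambda\Delta_1}\ge1+c\lambda^2$. By the Cauchy--Schwarz inequality,
\[
\EE\big[e^{\lambda\Delta_{n+1}}\one\{\nu=n+1\}\mid\Hh_n\big]\le CM^{-5/2}\le c\lambda^2.
\]
Hence $e^{\lambda S_n}\one\{n<\nu\}$ is a submartingale.

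By the Berry--Esseen theorem, a sum of $\lceil CM^2\rceil$ increments lies in $[-2M,2M]$ with probability at most $1/2$, if $C$ is large. The walk thus stays in $[-1,y]$ up to time $\lfloor M^3\rfloor$ with probability at most $e^{-cM}$.

Let $\pi$ be the probability to be estimated. We stop the submartingale at the exit from $[-1,y]$ or at time $\lfloor M^3\rfloor$, whichever comes first. This gives
\[
1\le e^{-\lambda}+e^{2\lambda M}\big(\pi+e^{-cM}\big).
\]
Since $1-e^{-\lambda}\ge2/M$ and $x\le\sqrt M$, we obtain $\pi\ge e^{-2C'x}/M$ for large $M$.\qed

\end{document}
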